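\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Calder\'on--Zygmund estimates for anisotropic parabolic equations]{Global Calder\'on--Zygmund and Lipschitz estimates for anisotropic parabolic equations with variable growth}
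\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
u_t-\sum_{i=1}^N D_i\left(a_i(x,t)|D_iu|^{p_i(x,t)-2}D_iu\right)=f-\sum_{i=1}^N D_iG_i
\]
with zero values on the lateral boundary. The exponents take arbitrary values in a compact subset of $(1,\infty)$ and have modulus of continuity $o(1/|\ln r|)$. The coefficients are measurable in $t$ and of vanishing mean oscillation in $x$. For every $q>1$ we prove that
\[
|u|^m+|f|^{m'}+\sum_{i}|G_i|^{p_i'}\in L^q\quad\Longrightarrow\quad \sum_{i}|D_iu|^{p_i}\in L^q_{\rm loc},
\]
where $m$ is any number above an explicit threshold. If $p_i$, $a_i$, $G_i$ are H\"older continuous and $f\in L^\ell$, $\ell>N+2$, bounded solutions are Lipschitz continuous in $x$. In the interior, and up to the boundary of a convex domain, both results hold with no restriction on the gap between the exponents. In an arbitrary $C^2$ domain they hold if $\max_ip_i<2\min_ip_i$ on the lateral boundary. An example in a spherical shell shows that the constant $2$ cannot be increased independently of the dimension.
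\end{abstract}

\maketitle

\section{Introduction}
The subject of this work is the problem
\begin{equation}\label{eq:main}
u_t-\sum_{i=1}^N D_i\left(a_i(z)|D_iu|^{p_i(z)-2}D_iu\right)=f-\dv G\quad\text{in } Q_T=\Omega\times(0,T),
\end{equation}
\begin{equation}\label{eq:data}
u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0\ \text{ in }\Omega .
\end{equation}
Here $\Omega\subset\R^N$, $N\ge2$, is a bounded domain, $z=(x,t)$, and $D_i=\partial/\partial x_i$. Each direction has its own law of diffusion. It is slow where $p_i>2$ and fast where $p_i<2$, and uniform parabolicity is lost as soon as a single partial derivative vanishes. We ask how much integrability the gradient inherits from the data, and which restrictions on the anisotropy and on the domain are really needed for this.

For isotropic operators the answer is given by the nonlinear Calder\'on--Zygmund theory. It begins with Iwaniec \cite{Iw} for the $p$-Laplacian; see also \cite{CP}, and \cite{AM05} for variable exponents. In the parabolic case a small gain of integrability was proved by Kinnunen and Lewis \cite{KL}, and the full range of $L^q$ estimates by Acerbi and Mingione \cite{AM07}. We refer to \cite{Bo} for global estimates, to \cite{BaBo,AS24} for the $p(x,t)$-Laplacian, and to \cite{CNZ,BDGL} for the range $p\le\frac{2N}{N+2}$.

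Much less is known about \eqref{eq:main}. If the exponents are far apart, local solutions may be unbounded \cite{Gi,Ma}, and for rough coefficients the available results mostly concern boundedness and semicontinuity; see \cite{ACC} and the references there. In the elliptic case with constant exponents, bounded solutions are locally Lipschitz continuous if all $p_i\ge 2$ \cite{BB} or all $p_i\le2$ \cite{BBL}. Related gradient bounds are proved in \cite{Li,LOS} and, for viscosity solutions, in \cite{De,BK}. Coefficients in Sobolev spaces are treated in \cite{CPR}. In the parabolic case the gradient is locally bounded if $p_i=p\ge2$ \cite{BBLV}, and Lipschitz solutions in parallelepipeds and in some convex domains are constructed in \cite{TT}.

Our starting point is the paper of Arora and Shmarev \cite{AS}, which deals with exponents depending on both $x$ and $t$. They take $a_i=1$, $G=0$, $f\in L^2(0,T;W^{1,2}_0(\Omega))$, and Lipschitz exponents satisfying
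\[
p_i>\frac{2N}{N+2},\qquad \frac{\max_ip_i}{\min_ip_i}<1+\frac1N
\]
(or $1+\frac2N$ for slow diffusion). They prove second-order regularity and the inclusions $|D_iu|^{p_i+r}\in L^1(Q_T)$ with some $r<\frac4{N+2}$. The domain is a parallelepiped. Smooth domains are admitted only if $p_i=2$ on the lateral boundary.

We are not aware of $L^q$ gradient estimates for \eqref{eq:main} with different exponents $p_i$ and data $G$ in Lebesgue spaces, even in the stationary case with constant exponents. We prove the following.
\begin{itemize}
\item The energy density $\sum_i|D_iu|^{p_i}$ of a bounded solution is as integrable as $\sum_i|G_i|^{p_i'}$, in the whole scale $L^q$, $1<q<\infty$. Boundedness can be replaced by an integrability condition on $u$, which is automatic for the exponents and the parallelepipeds of \cite{AS}.
\item If the data are H\"older continuous, the solution is Lipschitz continuous in $x$.
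\item No derivative of $p_i$, $a_i$, $f$ or $G$ is needed. The exponents may be arbitrarily close to $1$, and fast and slow directions may coexist.
\item In the interior and in convex domains there is no gap condition.
\item In general smooth domains it is enough that $\max_ip_i<2\min_ip_i$ on the lateral boundary. For every ratio larger than $2$ the results fail in high dimensions.
\end{itemize}

\section{Assumptions and main results}
The exponents and the coefficients are assumed to be defined on $\R^{N+1}$. We fix numbers $1<p^-\le2\le p^+<\infty$ and suppose that
\begin{equation}\label{eq:p}
p^-\le p_i\le p^+,\qquad |p_i(z)-p_i(z')|\le\omega(|z-z'|),\qquad \lim_{r\to0}\omega(r)\ln\frac1r=0,
\end{equation}
with $\omega$ nondecreasing. The coefficients are measurable. For every box $R\times I$ of diameter at most $r$, with edges parallel to the axes,
\begin{equation}\label{eq:a}
\Lambda^{-1}\le a_i\le\Lambda,\qquad \frac1{|R\times I|}\int_{R\times I}|a_i-(a_i)_R(t)|\,dz\le\omega_a(r),\qquad\lim_{r\to0}\omega_a(r)=0,
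\end{equation}
where $(a_i)_R(t)$ is the mean of $a_i(\cdot,t)$ over $R$.

We assume that there is $\sigma\ge0$ such that to every $y\in\partial\Omega$ corresponds a unit vector $\nu_y$ with
\begin{equation}\label{eq:dom}
\nu_y\cdot(x-y)\ge-\sigma|x-y|^2\qquad\text{for all }x\in\Omega .
\end{equation}
Convex domains satisfy \eqref{eq:dom} with $\sigma=0$. For $\sigma>0$ this is the uniform exterior ball condition, which holds in every $C^2$ domain. Let $p^\vee=\max_ip_i$, $p^\wedge=\min_ip_i$, and let $p_h$ be the harmonic mean of $p_1,\dots,p_N$. Our only gap condition is
\begin{equation}\label{eq:gap}
\mu:=\sup_{\partial\Omega\times\R}\frac{p^\vee}{p^\wedge}<2\qquad\text{if }\sigma>0 .
\end{equation}
We set $m_0=p^+$ if $\sigma=0$, and $m_0=p^+/(2-\mu)$ if $\sigma>0$. We also write
\[
\cA_i(z,\xi)=a_i(z)|\xi_i|^{p_i(z)-2}\xi_i,\qquad H_u=\sum_{i=1}^N|D_iu|^{p_i(z)},\qquad H^*_G=\sum_{i=1}^N|G_i|^{p_i'(z)} .
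\]

\begin{defn}\label{def:sol}
Let $\cO\subset\R^{N+1}$ be bounded and open, $\cO_\Omega=\cO\cap(\Omega\times\R)$, and $f,H^*_G\in L^1(\cO)$. We call $u$ a \emph{solution in $\cO$} if $u,H_u\in L^1_{\rm loc}(\cO)$, $u=0$ a.e. in $\cO\setminus\cO_\Omega$, and \eqref{eq:main} holds in $\cO_\Omega$ in the sense of distributions.
\end{defn}

The set $\cO$ may cross the lateral boundary, so estimates on compact subsets of $\cO$ are estimates up to the boundary. Interior estimates correspond to the choice of a large ball for $\Omega$.

\begin{thm}\label{th:CZ}
Assume \eqref{eq:p}--\eqref{eq:gap}, and let $q>1$, $m>m_0$, $\cO'\Subset\cO$. Every solution in $\cO$ satisfies
\begin{equation}\label{eq:CZ}
\int_{\cO'}H_u^q\,dz\le C\int_{\cO}\left(1+|u|^m+|f|^{m'}+H^*_G\right)^q dz
\end{equation}
with a constant $C$ independent of $u$, $f$ and $G$.
\end{thm}

\begin{thm}\label{th:Lip}
Assume \eqref{eq:p}--\eqref{eq:gap}. Let $p_i$ be H\"older continuous, let $a_i$ and $G_i$ be bounded and H\"older continuous in $x$ uniformly in $t$, and let $f\in L^\ell(\cO)$ with $\ell>N+2$. Then every bounded solution in $\cO$ has a representative such that, for $\cO'\Subset\cO$,
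\begin{equation}\label{eq:Lip}
|u(x,t)-u(x',t')|\le C\left(|x-x'|+|t-t'|^{1/2}\right)\qquad\text{in }\cO' .
\end{equation}
The constant depends on $u$ only through $\sup|u|$.
\end{thm}

Let $u_0\in L^2(\Omega)$, $f\in L^2(Q_T)$ and $H^*_G\in L^1(Q_T)$. By the solution of problem \eqref{eq:main}--\eqref{eq:data} we mean a weakly continuous function $u:[0,T]\to L^2(\Omega)$ with $u(0)=u_0$, which satisfies \eqref{eq:main} in $Q_T$ and whose extension by zero has $H_u\in L^1(\R^N\times(0,T))$. It exists and is unique, see Section \ref{sec:spaces}. For this problem we put $a_i=1$ for $t\notin(0,T)$, and continue $p_i$ by $p_i(x,0)$ for $t<0$ and by $p_i(x,T)$ for $t>T$.

\begin{thm}\label{th:global}
Assume \eqref{eq:p}--\eqref{eq:gap} and let $u$ be the solution of \eqref{eq:main}--\eqref{eq:data}.
\begin{itemize}
\item[(i)] Let $q>1$, $H^*_G\in L^q(Q_T)$, $f\in L^{2q}(Q_T)$, $u_0\in W^{1,1}_0(\Omega)$ and $|D_iu_0|^{p_i(\cdot,0)}\in L^q(\Omega)$. Then $H_u\in L^q(Q_T)$ in each of the following cases:
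\[
{\rm(a)}\ u\text{ is bounded};\qquad {\rm(b)}\ q\ge N+2;\qquad {\rm(c)}\ \Omega\text{ is convex and }\max\{2,p^\vee\}<\tfrac{N+2}{N}\,p_h\text{ in }\overline Q_T .
\]
\item[(ii)] Let $p_i,a_i,G,f$ be as in Theorem \ref{th:Lip}, and let $u_0\in C^{1,\alpha}(\R^N)$, $\alpha>0$, vanish on $\partial\Omega$. Then \eqref{eq:Lip} holds in $\overline Q_T$.
\end{itemize}
\end{thm}

The inequality in (c) holds for all the exponents considered in \cite{AS}. The next theorem shows that in nonconvex domains a gap condition is unavoidable.

\begin{thm}\label{th:example}
Let $p>1$, $r>2p$ and $N\ge(r-1)(2p'+1)+3$. Take $p_1=p$, $p_2=\dots=p_N=r$, $a_i=1$, $G=0$, and $\Omega=\{1<|x+e_1|<2\}$. For every $q>N$ there is a constant $f$ such that \eqref{eq:main} has a bounded stationary solution of finite energy, with zero boundary values, for which $\nabla u\notin L^q(\Omega)$.
\end{thm}

\begin{remark}
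In the interior the best value of $m_0$ in Theorem \ref{th:CZ} is $\max\{2,\sup p^\vee\}$, and two classical examples show that neither term can be lowered.

Let $N\ge6$, $p_1=\dots=p_{N-1}=2$ and $p_N=4$. The function $u=\sqrt{(N-4)/24}\,x_N^2/|(x_1,\dots,x_{N-1})|$ of \cite{Gi,Ma} solves the homogeneous equation. For $q=(N-1)/4$ we have $H_u\notin L^q_{\rm loc}$, while $u\in L^{mq}_{\rm loc}$ for all $m<4$.

Let $p_i=p<\frac{2N}{N+2}$, $b=\frac p{2-p}$ and $c^{2-p}=(2-p)b^{p-1}(N-b)$. Then $u=c(T-t)^{1/(2-p)}\|x\|_{\ell^{p'}}^{-b}$ solves the homogeneous equation. For $q=N/(2b)$ we have $H_u\notin L^q_{\rm loc}$, while $u\in L^{mq}_{\rm loc}$ for all $m<2$.
\end{remark}

\begin{remark}
We leave open the borderline cases $m=m_0$ and $\mu=2$, as well as the optimal gap in a fixed dimension. Continuity of the gradient is not claimed, and it is not used in the proofs.
\end{remark}

We now describe the method and the organization of the paper. Section \ref{sec:spaces} justifies the use of test functions up to the boundary. Section \ref{sec:frozen} contains gradient bounds for a regularized equation with constant exponents. The main tool is Lemma \ref{le:flat}, a quantitative one-sided estimate for each partial derivative. It takes the place of the $C^{1,\alpha}$ estimate on which Schauder-type arguments usually rest.

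Sections \ref{sec:intrinsic} and \ref{sec:comparison} follow the general scheme of covering and comparison from \cite{CP,KL,AM07}, in anisotropic intrinsic cylinders of the type used in \cite{DB,DGV}. The usual stopping time, based on averages of the energy, is not suitable here: without a gap condition the energy does not control the solution pointwise. We stop on the oscillation of $u$ instead, in the spirit of \cite{Ca}. The intrinsic scaling preserves convexity, and at high energy levels it flattens a curved boundary if $\mu<2$. This explains the role of the geometry.

In Section \ref{sec:CZ} we prove Theorem \ref{th:CZ}, first for bounded solutions and large $q$. The general case follows by a nonlinear version of the Marcinkiewicz argument, in which $u$ is approximated by bounded solutions of problems with strong absorption. Theorems \ref{th:Lip} and \ref{th:global} are proved in Section \ref{sec:Lip}, and Theorem \ref{th:example} in Section \ref{sec:example}.

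\section{Preliminaries. Admissible test functions}\label{sec:spaces}
We write $K_r=(-r,r)^N$, $P_r=K_r\times(-r^2,r^2)$, $P_r(z)=z+P_r$, $|\xi|_\infty=\max_i|\xi_i|$, and we fix
\[
s=N+2 .
\]
Suprema and oscillations are essential. The letters $C,c,\theta$ denote positive constants that may change from line to line; $\theta\le1$ is always a small exponent. They may depend on $N,p^\pm,\Lambda,\omega,m_0$ without mention.

\subsection{Elementary inequalities}
Let $A:\R\to\R$ be odd, continuous and increasing, with $A(\tau X)\ge\tau^{p^--1}A(X)$ for $\tau\ge1$, $X>0$. Put $\cD=(A(X)-A(Y))(X-Y)$. For every $\eta>0$ and all real $R,X,Y$,
\begin{equation}\label{eq:E1}
|R||X-Y|\le\eta\cD+C_\eta|R|\left(|X|+A^{-1}(|R|)\right).
\end{equation}
Indeed, if $|Y|$ exceeds a large multiple of $|X|+A^{-1}(|R|)$, then $|A(X)-A(Y)|\ge|R|/\eta$. If $A(X)=|X|^{p-2}X$ with $p^-\le p\le p^+$, then also
\begin{equation}\label{eq:E2}
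|A(X)-A(Y)|\,h\le\eta\cD+C_\eta S^{p}(h/S)^{p^-}\qquad\text{for } h\ge0,\ S\ge\max\{|X|,h\}.
\end{equation}
This is clear if $|X-Y|\ge h/\eta$. Otherwise it follows from homogeneity and the H\"older continuity of $A$, with exponent $p^--1$, on bounded sets.

Let $w$ have compact support, let $E\subset\{w=1\}$, and let $E_t$ be the time sections of $E$. The Gagliardo--Nirenberg inequality gives $|E_t|^{1-1/N}\le\prod_i\|D_iw(\cdot,t)\|_1^{1/N}$. By H\"older's inequality in $t$,
\begin{equation}\label{eq:emb}
|E|\le\sup_t|E_t|^{1/N}\prod_{i=1}^N\left(\int|D_iw|\,dz\right)^{1/N}.
\end{equation}
Finally, if $b>1$, $0\le Y_{j+1}\le Bb^jY_j^{1+\alpha}$ and $Y_0\le B^{-1/\alpha}b^{-1/\alpha^2}$, then $Y_j\to0$ \cite[Ch.~I, Lemma 4.1]{DB}. We call this fast convergence.

\subsection{The distance to the boundary}
Let $d(x)=\dist(x,\R^N\setminus\Omega)$. If $d$ is differentiable at $x\in\Omega$ and $y$ is the nearest boundary point, then $\nabla d(x)=\nu_y$ and $x=y+d(x)\nu_y$. It follows from \eqref{eq:dom} that
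\begin{equation}\label{eq:exit}
x-\tau\sgn(D_id)\,e_i\notin\overline\Omega\qquad\text{whenever}\quad \tau|D_id|\ge2d\ \text{ and }\ 5\sigma\tau\le|D_id| .
\end{equation}
At every such $x$ there is an index $i$ with $|D_id|\ge N^{-1/2}$. Let $\sigma\le1$, and divide the points with $0<d<\epsilon$ into $2N$ classes according to this index and the sign of $D_id$. By \eqref{eq:exit}, two points of one class on a line parallel to $e_i$ are at distance less than $2\sqrt N\epsilon$ or greater than $1/(5\sqrt N)$. Hence
\begin{equation}\label{eq:layer}
|\{0<d<\epsilon\}\cap K_1|\le C\epsilon\qquad\text{if }\sigma\le1 .
\end{equation}

\subsection{Test functions}
\begin{lemma}\label{le:test}
Let $w,H_w,H^*_W,h\in L^1_{\rm loc}(\cO)$ and $w_t=\dv W+h$ in $\cO_\Omega$. Let $\Phi'$ be bounded, Lipschitz and piecewise $C^1$. Then
\begin{equation}\label{eq:test}
\int_{\cO_\Omega}\left(-\Phi(w)\varphi_t+W\cdot\nabla(\Phi'(w)\varphi)-h\Phi'(w)\varphi\right)dz=0
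\end{equation}
for every Lipschitz $\varphi$ with compact support in $\cO_\Omega$. Suppose moreover that $|\Phi'(w)|\le C|u|$ in $\cO_\Omega$, where $u,H_u\in L^1_{\rm loc}(\cO)$ and $u=0$ outside $\cO_\Omega$. Then \eqref{eq:test} holds for $\varphi$ with compact support in $\cO$.
\end{lemma}

\begin{proof}
For log-H\"older exponents, mollifications converge in $L^{p_i(\cdot)}_{\rm loc}$ and in $L^{p'_i(\cdot)}_{\rm loc}$ \cite[Sec.~4.6]{DHHR}. Mollifying the equation in $(x,t)$ we get the first assertion for $\Phi\in C^2$, and then in general by approximation.

For the second assertion we truncate $u$ and assume $|u|\le1$. We replace $\varphi$ by $\varphi\min\{1,(d/\epsilon-1)_+\}$ and let $\epsilon\to0$. The additional term is at most
\[
C\sum_i\int_{\{\epsilon<d<2\epsilon\}\cap\supp\varphi}|W_i|\,\frac{|u|}{\tau_i}\,dz,\qquad \tau_i=\frac{2d}{|D_id|}.
\]
It is therefore enough to show that $(|u|/\tau_i)^{p_i}$ is integrable over the part of $\supp\varphi$ where $\tau_i$ is small.

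Suppose that $5\sigma\tau_i\le|D_id|$ at a point $z$. By \eqref{eq:exit}, $u$ vanishes at the end of a segment of length $\tau_i$ which starts at $z$ and is parallel to $e_i$. Thus $|u(z)|/\tau_i$ is bounded both by $1/\tau_i$ and by the mean of $|D_iu|$ over the segment. By the first bound and \eqref{eq:p}, we may replace $p_i(z)$ by its minimum on the segment. Jensen's inequality then gives
\[
(|u|/\tau_i)^{p_i/p^-}\le C\left(1+\mathcal M_i\big(|D_iu|^{p_i/p^-}\big)\right),
\]
where $\mathcal M_i$ is the local maximal operator in the variable $x_i$. The right-hand side belongs to $L^{p^-}$.

In the opposite case $\sigma>0$ and $1/\tau_i\le Cd^{-1/2}$. Near the boundary the previous case applies to an index $j$ with $|D_jd|\ge N^{-1/2}$, and $p_i\le2p_j$ by \eqref{eq:gap}. Hence $(|u|/\tau_i)^{p_i}\le C(|u|/d)^{p_i/2}\le C+C(|u|/\tau_j)^{p_j}$.
\end{proof}

By truncation, \eqref{eq:test} extends to unbounded piecewise linear $\Phi'$ when all the terms are integrable. Let $u$ be a solution in $\cO$ and $\eta$ a cut-off function. The choice $\Phi'(u)=(u-k)_+$ and Young's inequality lead in the usual way to
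\begin{equation}\label{eq:Cacc}
\begin{split}
\sup_t\int(u-k)_+^2\eta^{p^+}dx&+\int_{\{u>k\}}H_u\eta^{p^+}dz\\
&\le C\int_{\{u>k\}\cap\supp\eta}\Big((u-k)^2|\eta_t|+\sum_i\big((u-k)|D_i\eta|\big)^{p_i}+H_G^*+|f|(u-k)\Big)dz .
\end{split}
\end{equation}
Here $k\ge0$, or $k$ is arbitrary if $\supp\eta\subset\cO_\Omega$. The same inequality holds for $-u$.

\subsection{Existence}
\begin{lemma}\label{le:exist}
Let $B(z,r)$ and $h(z,r)$ be Carath\'eodory functions with $\sup_r|B_i(\cdot,r)|^{p_i'}\in L^1(Q_T)$ and $\sup_r|h(\cdot,r)|\in L^2(Q_T)$. For every $u_0\in L^2(\Omega)$, problem \eqref{eq:main}--\eqref{eq:data} with $G=B(z,u)$ and $f=h(z,u)$ has a solution.
\end{lemma}

\begin{proof}
Take Galerkin approximations $u_n$ in a basis from $C_0^\infty(\Omega)$ whose span is $C^1$-dense in $C_0^\infty(\Omega)$. The energy identity bounds $u_n$ in $L^\infty(0,T;L^2)$ and $H_{u_n}$ in $L^1$. The products of $u_n$ with each basis function are equicontinuous in $t$. Along a subsequence, $u_n(t)\rightharpoonup u(t)$ in $L^2$ for all $t$, and therefore $u_n\to u$ in $L^1(Q_T)$ and a.e. Moreover, $\nabla u_n\rightharpoonup\nabla u$ and $\cA(z,\nabla u_n)\rightharpoonup\overline\cA$ in the corresponding variable Lebesgue spaces. The terms $B(z,u_n)$ and $h(z,u_n)$ converge strongly.

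Lemma \ref{le:test} gives the energy identity for the limit equation on almost every interval $(t_1,t)$. Let $t_1\to0$ and use the weak lower semicontinuity of the $L^2$ norm. Comparison with the identity for $u_n$ yields
\[
\limsup_{n\to\infty}\int_0^t\!\int_\Omega\cA(z,\nabla u_n)\cdot\nabla u_n\,dz\le\int_0^t\!\int_\Omega\overline\cA\cdot\nabla u\,dz .
\]
By monotonicity, $\overline\cA=\cA(z,\nabla u)$.
\end{proof}

If $f$ and $G$ do not depend on $u$, the solution is unique. To see this, apply Lemma \ref{le:test} to the difference of two solutions, continued by zero for $t<0$.

\section{The regularized equation with constant exponents}\label{sec:frozen}
In this section $v$ is a smooth solution of
\begin{equation}\label{eq:frozen}
v_t=\sum_{i=1}^ND_i\big(b_i(t)A_i(D_iv)\big).
\end{equation}
The functions $b_i$ and $A_i$ are smooth, $A_i$ are odd, and
\begin{equation}\label{eq:A}
\Lambda^{-1}\le b_i\le\Lambda,\qquad A_i(1)=1,\qquad (p^--1)A_i(X)\le XA_i'(X)\le(p^+-1)A_i(X)\quad\text{for }X>0 .
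\end{equation}

\begin{lemma}\label{le:flat}
Let $|\nabla v|_\infty\le L$ in $P_1$, and let $\kappa\ge\kappa_0>0$. For every $k=1,\dots,N$,
\[
\sup_{P_{1/2}}D_kv\le\kappa+C\,|\{D_kv>\kappa\}\cap P_1|^{\frac1{2N+4}},\qquad C=C(L,\kappa_0).
\]
\end{lemma}

\begin{proof}
Put $w=D_kv$ and $V_i=b_iA_i(D_iv)$, so that $|V_i|\le C$. Differentiate \eqref{eq:frozen} in $x_k$ and multiply by $(w-l)_+\eta^2$, where $l\ge\kappa_0$ and $\eta$ is a cut-off function. In the terms containing $\nabla\eta$ we integrate by parts once more, a device used for singular equations in \cite{BBL}:
\[
\sum_i\int b_iA_i'(D_iv)|D_i(w-l)_+|^2\eta^2dz=\int(w-l)_+^2\eta\eta_t\,dz+\sum_i\int V_i\,D_k\big((w-l)_+D_i\eta^2\big)dz .
\]
On the left we keep only the term $i=k$. Since $A_k'\ge c$ on $[\kappa_0,L]$, Young's inequality gives
\begin{equation}\label{eq:1d}
\int|D_k(w-l)_+|^2\eta^2dz\le C\sup\left(|\eta_t|+|\nabla\eta|^2+|D^2\eta|\right)|\{w>l\}\cap\supp\eta| .
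\end{equation}
This controls $w$ in one direction only. For the other directions we use the estimate
\begin{equation}\label{eq:time}
|v(x,t)-v(x',t')|\le C\left(|x-x'|+|t-t'|^{1/2}\right)\quad\text{in }P_1 .
\end{equation}
It holds because a smooth average of $v$ over a cube of side $r$ has time derivative at most $C/r$.

Fix $0<h\le L$ and set
\[
l_j=\kappa+h(1-2^{-j}),\quad h_j=2^{-j-2}h,\quad r_j=\tfrac12+2^{-j-1},\quad E_j=\{w>l_j\}\cap P_{r_j}.
\]
Note that $l_{j+1}=l_j+2h_j$. Let $0<\tau\le2^{-j-3}$ and $z\in P_{r_{j+1}}$. Suppose that $w>l_j+h_j$ on the whole segment from $z$ to $z+\tau e_k$. Translate the segment by at most $ch_j\tau$ in the other space directions and by at most $(ch_j\tau)^2$ in time. If $c$ is small, the translated segment lies in $P_{r_j}$, and by \eqref{eq:time} the increment of $v$ along it is at least $(l_j+h_j/2)\tau$. Since $w\le L$, it meets $E_j$ in a set of length at least $h_j\tau/(2L)$. Therefore $|E_j|\ge c_1(h_j\tau)^{N+2}$.

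Assume $|E_j|>0$ and define $\tau$ by $c_1(h_j\tau)^{N+2}=2|E_j|$. If $\tau\le2^{-j-3}$, every segment of the above kind contains a point where $w\le l_j+h_j$. For $z\in E_{j+1}$ this implies
\[
h_j^2\le\tau\int_0^\tau|D_k(w-l_j)_+|^2(z+ye_k)\,dy .
\]
Integrating over $E_{j+1}$ and using \eqref{eq:1d}, we get $h_j^2|E_{j+1}|\le C4^j\tau^2|E_j|$. If $\tau>2^{-j-3}$, this inequality is trivial. Thus
\[
|E_{j+1}|\le Ch^{-4}64^j|E_j|^{1+\frac2{N+2}} .
\]
By fast convergence, $w\le\kappa+h$ in $P_{1/2}$ provided $|E_0|\le ch^{2N+4}$. Together with $w\le L$ this proves the lemma.
\end{proof}

\begin{lemma}\label{le:frozenLip}
If $\osc_{P_1}v\le K$, then $|\nabla v|_\infty\le L(K)$ in $P_{1/2}$.
\end{lemma}

\begin{proof}
We use a standard point selection, cf. \cite{PQS}. Assume $|v|\le K$. Put $\phi_i(X)=XA_i(X)$, $\phi=\max_i\phi_i(D_iv)$ and $\varrho=\dist(\cdot,\partial P_{3/4})$. Let $z_0$ be a maximum point of $\varrho^{p^+}\phi$ in $\overline P_{3/4}$, and let $\lambda=\phi(z_0)$. It suffices to show that the inequality $\varrho(z_0)\lambda^{1/p^+}\ge2(N+1)R^2$ is impossible for some large $R=R(K)$.

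Suppose it holds, and put $s_i=\phi_i^{-1}(\lambda)\ge\lambda^{1/p^+}$. All points with $|x_i-x_{0i}|<R/s_i$ and $|t-t_0|<R^2/\lambda$ are within distance $\varrho(z_0)/2$ of $z_0$, so $\phi\le2^{p^+}\lambda$ at these points. The function
\[
\tilde v(x,t)=R^{-1}v\big(x_{01}+Rx_1/s_1,\dots,x_{0N}+Rx_N/s_N,\,t_0+R^2t/\lambda\big)
\]
solves in $P_1$ an equation \eqref{eq:frozen} with the nonlinearities $s_iA_i(s_iX)/\lambda$, which again satisfy \eqref{eq:A}. We have $|\tilde v|\le K/R$ and $|\nabla\tilde v|_\infty\le2^{p^+}$. After a change of sign, $w=D_k\tilde v$ equals $1$ at the origin for some $k$. Take $\eta=1$ on $P_{1/2}$. By \eqref{eq:1d},
\[
\tfrac18|\{w>\tfrac12\}\cap P_{1/2}|\le\int w\,(w-\tfrac14)_+\eta^2dz=-\int\tilde v\,D_k\big((w-\tfrac14)_+\eta^2\big)dz\le CK/R .
\]
Lemma \ref{le:flat}, rescaled to $P_{1/2}$, gives $1\le\frac12+C(K/R)^\theta$. This is false for large $R$.
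\end{proof}

\section{A priori estimates in intrinsic cylinders}\label{sec:intrinsic}
\subsection{Scaling}
For $\rho>0$ and $\lambda\ge1$ we define
\[
P^\lambda_\rho(z_0)=\left\{|x_i-x_{0i}|<\rho\lambda^{-1/p_i(z_0)},\ i=1,\dots,N,\quad |t-t_0|<\rho^2/\lambda\right\}.
\]
Map $P_1$ onto this cylinder by a translation and a dilation of each coordinate, and put $\tilde u=u/\rho$ in the new variables. We say that $\tilde u$ is obtained by \emph{rescaling from} $P_\rho^\lambda(z_0)$. It solves an equation \eqref{eq:main} with the same exponents at corresponding points, and
\begin{equation}\label{eq:scale}
\begin{gathered}
D_i\tilde u=\lambda^{-1/p_i(z_0)}D_iu,\qquad \tilde a_i=\lambda^{p_i/p_i(z_0)-1}a_i,\qquad \tilde G_i=\lambda^{-1/p_i'(z_0)}G_i,\qquad \tilde f=\rho f/\lambda,\\
\tilde\sigma=\sigma\rho\,\lambda^{1/p^\wedge(z_0)-2/p^\vee(z_0)} .
\end{gathered}
\end{equation}
Here $\tilde\sigma$ is an admissible constant in \eqref{eq:dom} for the new domain.

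\begin{defn}
Let $K\ge1$ and $0<\delta\le1$. A solution in $P_1$ is \emph{$(K,\delta)$-normalized} if
\[
\osc_{P_1}u\le K,\qquad \big\||f|+H^*_G\big\|_{L^s(P_1)}\le\delta,\qquad\text{and either }\sigma\le\delta\text{ or }K_1\cap\partial\Omega=\emptyset .
\]
The equation is \emph{$\delta$-frozen} if $\osc_{P_1}p_i\le\delta$ and $\int_{P_1}|a_i-b_i(t)|\,dz\le\delta$ for some functions $b_i$ with values in $[\Lambda^{-1},\Lambda]$.
\end{defn}

Put $e=\rho\lambda^{-1/m_0}$. If $e\le1$, all half-edges of $P^\lambda_\rho(z_0)$ are at most $e$, so the new exponents keep the modulus $\omega$. Suppose that
\begin{equation}\label{eq:vartheta}
\vartheta:=e+(1+\ln\lambda)\,\omega(Ce)
\end{equation}
is small. Then \eqref{eq:scale} shows that in $P_1$
\begin{equation}\label{eq:compare}
\tilde a_i=(1+O(\vartheta))a_i,\qquad \frac{H_u}{2\lambda}\le H_{\tilde u}\le\frac{2H_u}\lambda,\qquad H^*_{\tilde G}\le\frac{2H_G^*}\lambda .
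\end{equation}
The new equation is $C(\vartheta+\omega_a(Ce))$-frozen. If the cylinder meets the lateral boundary, then $\tilde\sigma\le C\sigma e$, because $2/p^\vee-1/p^\wedge\ge1/m_0$ on the boundary when $\sigma>0$.

A rescaling may double $\Lambda$. Only a bounded number of rescalings will be composed, and we do not record this change.

\subsection{Oscillation of normalized solutions}
Let $u$ be $(K,1)$-normalized. If $K_1\not\subset\Omega$, then $u$ vanishes on a set of positive measure, so $|u|\le K$. If $K_1\subset\Omega$, we may subtract a constant. In both cases \eqref{eq:Cacc} gives
\begin{equation}\label{eq:energy}
\int_{P_{7/8}}H_u\,dz\le C(K).
\end{equation}

\begin{lemma}\label{le:DG}
Let $u$ be $(K,1)$-normalized and $P_r(z_0)\subset P_1$. Let $k\ge0$, or let $k$ be arbitrary if $P_r(z_0)\subset\Omega\times\R$. There are constants $c_2,\gamma_2>0$, depending on $K$, such that
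\[
|\{u>k\}\cap P_r(z_0)|\le c_2r^{\gamma_2}\quad\Longrightarrow\quad u\le k+r\ \text{ in }P_{r/2}(z_0).
\]
\end{lemma}

\begin{proof}
We take $c_2<1$ and $\gamma_2\ge N+2$, so the hypothesis implies $(u-k)_+\le K$. Put $k_j=k+r(1-2^{-j})$, $r_j=r(1+2^{-j})/2$ and $Y_j=|\{u>k_j\}\cap P_{r_j}(z_0)|$. Let $\eta$ be a cut-off function between $P_{r_{j+1}}(z_0)$ and $P_{r_j}(z_0)$. By H\"older's inequality, the right-hand side of \eqref{eq:Cacc} at the level $k_j$ is at most $C(2^j/r^2)^{p^+}Y_j^{1-1/s}$. Apply \eqref{eq:emb} to $w=\eta^{p^+}\min\{1,(u-k_j)_+/(k_{j+1}-k_j)\}$ and use $|D_iu|\le1+H_u$. For some $\gamma_1>0$ we obtain
\[
Y_{j+1}\le C(2^j/r)^{\gamma_1}Y_j^{(1-1/s)(1+1/N)} .
\]
The last exponent equals $1+\frac1{N(N+2)}$, and fast convergence applies.
\end{proof}

\begin{lemma}\label{le:osc}
There is $\kappa_*\in(0,1)$ with the following property. If $u$ is $(1,\kappa_*)$-normalized and $|\{|\nabla u|_\infty>\kappa_*\}\cap P_1|\le\kappa_*$, then $\osc_{P_{1/2}}u\le\frac18$.
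\end{lemma}

\begin{proof}
By \eqref{eq:energy} and H\"older's inequality, the functions $\nabla u$, $\cA(z,\nabla u)$, $G$, $f$ have norms at most $C\kappa_*^\theta$ in $L^1(P_{7/8})$. We claim that $\|u-\bar u\|_{L^1(P_{3/4})}\le C\kappa_*^\theta$ for a constant $\bar u$.

If $K_{3/4}\subset\Omega$, the equation shows that a smooth average of $u$ over $K_{3/4}$ has variation at most $C\kappa_*^\theta$ in time. The claim then follows from the Poincar\'e inequality. Otherwise, by \eqref{eq:dom}, $K_{7/8}\setminus\Omega$ contains a ball of fixed radius, and the Poincar\'e inequality gives the claim with $\bar u=0$.

Now apply Lemma \ref{le:DG} to $\pm u$ with $r=\frac1{32}$, $k=\pm\bar u+r$ and $z_0\in P_{1/2}$. For small $\kappa_*$ it yields $|u-\bar u|\le\frac1{16}$ in $P_{1/2}$.
\end{proof}

\subsection{The covering}
Let $u$ be a solution in $\cO$ with $\osc_\cO u\le M$, $M\ge1$. Fix $m_1>m_0$ and $\gamma\ge1$, and set
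\begin{equation}\label{eq:weight}
g=M|f|+H_G^*,\qquad \beta=\frac1{m_0}-\frac1{m_1},\qquad \zeta=\dist(\cdot,\R^{N+1}\setminus\cO)^\gamma,\qquad \cO^\lambda=\{\zeta>\lambda^{-\beta\gamma/2}\}.
\end{equation}

\begin{lemma}\label{le:cover}
Let $g\in L^s(\cO)$ and $0<\delta\le\kappa_*$. There is $\lambda_*=\lambda_*(\delta,\gamma,m_1,\sigma)$ such that for every $\lambda\ge\lambda_0:=\max\{\lambda_*,M^{m_1}\}$ one can find a set $B$ and at most countably many cylinders $P_j^*=P^\lambda_{64\rho_j}(z_j)\subset\cO$, $\rho_j\le M$, with the following properties.
\begin{itemize}
\item[(a)] The solution rescaled from $P_j^*$ is $(1,\delta)$-normalized, \eqref{eq:compare} holds, and $\sup_{P_j^*}\zeta\le2\inf_{P_j^*}\zeta$.
\item[(b)] The set $B$ and the cylinders $P^\lambda_{8\rho_j}(z_j)$ cover almost all of $\cO^\lambda\cap\{H_u>N\lambda\}$.
\item[(c)] With $C$ and $c$ independent of $\delta$,
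\[
\int_B\zeta\,dz+\sum_j\int_{P_j^*}\zeta\,dz\le C\int_{\{H_u>c\lambda\}}\zeta\,dz+C_\delta\int_{\{g>c\delta\lambda\}}\left(\frac g\lambda\right)^s\zeta\,dz .
\]
\end{itemize}
The set $B$ is empty if $\lambda\ge C_\delta\int_\cO g^sdz$. If $\cO=\cO_\Omega$, then $\lambda_*$ does not depend on $\sigma$.
\end{lemma}

\begin{proof}
For $\rho\le512M$ we have $e\le512\lambda^{-\beta}$. By \eqref{eq:p}, the quantity \eqref{eq:vartheta} is then as small as we wish if $\lambda_*$ is large. For such $\rho$, the cylinders $P^\lambda_\rho(z)$ with $z\in\cO^\lambda$ lie in $\cO$, and $\zeta$ varies on each of them by a factor at most $2$. If two of them, with centers $z$ and $z'$, intersect, then $\lambda^{-1/p_i(z)}\le2\lambda^{-1/p_i(z')}$.

Consider the radii $\rho=64M2^{-k}$, $k\ge0$. Call $P=P_\rho^\lambda(z)$ \emph{good} if
\begin{equation}\label{eq:good}
\osc_Pu\le\rho\qquad\text{and}\qquad\frac1{|P|}\int_Pg^sdz\le\left(\frac{\delta\lambda}{128}\right)^s .
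\end{equation}
The solution rescaled from a good cylinder is $(1,\delta)$-normalized. The first condition implies that the mean of $D_iu$ over $P$ has absolute value at most $\lambda^{1/p_i(z)}$. By Lebesgue differentiation, almost every $z\in\cO^\lambda\cap\{H_u>N\lambda\}$ is therefore the center of a cylinder that is not good. Let $\rho_z$ be the largest radius for which this happens.

From the cylinders $P^\lambda_{2\rho_z}(z)$ select a maximal disjoint family $P_j=P^\lambda_{2\rho_j}(z_j)$, in order of decreasing radius. Each $P^\lambda_{2\rho_z}(z)$ meets some $P_j$ with $\rho_j\ge\rho_z$, and then $z\in P^\lambda_{8\rho_j}(z_j)$.

If the second condition in \eqref{eq:good} fails for $P^\lambda_{\rho_j}(z_j)$, then
\[
|P_j|\le C_\delta\int_{P_j\cap\{g>\delta\lambda/256\}}(g/\lambda)^sdz .
\]
If the first condition fails, then $\rho_j<M$ and $P_j$ is good. The solution rescaled from $P_j$ has oscillation greater than $\frac12$ in $P_{1/2}$. By Lemma \ref{le:osc} and \eqref{eq:compare}, $|P_j|\le C|P_j\cap\{H_u>c\lambda\}|$.

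Let $B$ be the union of the cylinders $P^\lambda_{8\rho_j}(z_j)$ with $\rho_j>M$, and keep only the indices with $\rho_j\le M$. For these, $P_j^*$ is good. This gives (a) and (b), and (c) follows by summation over the disjoint sets $P_j$. Finally, $|P_\rho^\lambda|\ge\lambda^{-N-1}=\lambda^{1-s}$ for $\rho>M$, so all such cylinders are good if $\lambda\ge C_\delta\int g^sdz$.
\end{proof}

\begin{lemma}\label{le:Gehring}
Let $u$ be $(K,1)$-normalized and $K_1\subset\Omega$. Then $\int_{P_{3/4}}H_u^{1+\epsilon}dz\le C$, where $\epsilon>0$ and $C$ depend on $K$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{le:cover} with $\cO=P_{7/8}$, $M=K$, $\delta=\kappa_*$, $m_1=2m_0$ and $\gamma=2/\beta$. We increase $\lambda_0$ so that $B=\emptyset$. Use \eqref{eq:energy} for the solutions rescaled from $P_j^*$, and for $u$ itself outside $\cO^\lambda$. For $\lambda\ge\lambda_0$ this gives
\[
\int_{\{H_u>N\lambda\}}H_u\zeta\,dz\le C\lambda\int_{\{H_u>c\lambda\}}\zeta\,dz+\frac C\lambda .
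\]
Multiply by $\lambda^{\epsilon-1}$, $0<\epsilon\le\frac12$, and integrate over $(\lambda_0,k)$. The finite quantity $I_k=\int H_u\min\{H_u/N,k\}^\epsilon\zeta\,dz$ then satisfies $\epsilon^{-1}(I_k-C)\le CI_k+C$. We fix a small $\epsilon$ and let $k\to\infty$.
\end{proof}

\section{Comparison estimates}\label{sec:comparison}
\subsection{Interior cylinders}
\begin{lemma}\label{le:comp}
Let $u$ be a $(K,\delta)$-normalized solution of a $\delta$-frozen equation, and let $K_1\subset\Omega$. There is a smooth solution $v$ of an equation \eqref{eq:frozen}--\eqref{eq:A} in $P_{1/2}$ such that
\[
|\nabla v|_\infty\le L\ \text{ in }P_{1/4},\qquad |\{|\nabla u-\nabla v|_\infty>\delta^\theta\}\cap P_{1/4}|\le C\delta^\theta .
\]
The constants $L,C,\theta$ depend on $K$ but not on $\delta$.
\end{lemma}

\begin{proof}
We may assume that $\delta$ is small. Put $\bar p_i=p_i(0)$ and
\[
R_i=\cA_i(z,\nabla u)-G_i-b_i|D_iu|^{\bar p_i-2}D_iu .
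\]
For a fixed small $\epsilon_1>2\delta$ we have $|R_i|\le|G_i|+C(\delta+|a_i-b_i|)(1+|D_iu|^{\bar p_i-1+\epsilon_1})$. By Lemma \ref{le:Gehring} and H\"older's inequality,
\begin{equation}\label{eq:R}
\|D_iu\|_{L^{\bar p_i}(P_{3/4})}\le C,\qquad\|R_i\|_{L^{\bar p_i'}(P_{3/4})}\le C\delta^{\theta}.
\end{equation}
Denote mollification at scale $\tau$ by a superscript, and put $U=u^\tau$. For $0<\epsilon<1$ the functions
\[
A_i(X)=\left(\frac{\epsilon+X^2}{1+\epsilon X^2}\right)^{\frac{\bar p_i-2}2}X
\]
satisfy \eqref{eq:A}, and $A_i'$ lies between two positive constants depending on $\epsilon$. In $P_{1/2}$,
\[
U_t=\sum_iD_i\big(b_i^\tau A_i(D_iU)+\hat R_i\big)+f^\tau,\qquad \hat R_i=(\cA_i(z,\nabla u)-G_i)^\tau-b_i^\tau A_i(D_iU).
\]
Let $v$ solve the uniformly parabolic equation \eqref{eq:frozen} with the coefficients $b_i^\tau$, and let $v=U$ on the parabolic boundary of $P_{1/2}$. By difference quotients, the De Giorgi--Nash theorem and the Schauder estimates, $v$ is smooth inside $P_{1/2}$ \cite{LSU}. By the maximum principle, $\osc v\le K$ and $|v-U|\le K$. Lemma \ref{le:frozenLip} gives the bound on $\nabla v$.

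Put $\cD_i=(A_i(D_iU)-A_i(D_iv))(D_iU-D_iv)$. Testing the difference of the equations with $U-v$ and using \eqref{eq:E1}, we get
\[
\sum_i\int_{P_{1/2}}\cD_i\,dz\le C\sum_i\int_{P_{1/2}}|\hat R_i|\left(|D_iU|+A_i^{-1}(|\hat R_i|)\right)dz+C\delta .
\]
For fixed $\tau$ the integrand on the right converges uniformly as $\epsilon\to0$. If we then let $\tau\to0$, it converges in $L^1$ to $|R_i||D_iu|+|R_i|^{\bar p_i'}$. By \eqref{eq:R}, for every small $\tau$ we can choose $\epsilon$ so that the right-hand side is at most $C\delta^{\theta_1}$, with some $\theta_1>0$.

By \eqref{eq:A}, $A_i'(X)\ge c|X|^{p^+-2}$ for $|X|\le L+1$. Hence, for $0<h\le1$, we have $\cD_i\ge ch^{p^+}$ at the points of $P_{1/4}$ where $|D_iU-D_iv|\ge h$. These points form a set of measure at most $C\delta^{\theta_1}h^{-p^+}$. We take for $2h$ a small power of $\delta$ and recall that $\nabla U\to\nabla u$ in measure.
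\end{proof}

\subsection{Boundary cylinders}
\begin{lemma}\label{le:barrier}
There is $\epsilon_*>0$ with the following property. Let $\delta\le\epsilon\le\epsilon_*$ and $1\le\kappa\le2$. Let $u$ be a $(6\sqrt N,\delta)$-normalized solution of a $\delta$-frozen equation, let $0\in\partial\Omega$, and let $\nu=\nu_0$. If
\[
|u|\le\kappa\,\nu\cdot x+\epsilon\quad\text{in }P_1\cap(\Omega\times\R),
\]
then
\[
|u|\le(\kappa+C\epsilon^\theta)\,\nu\cdot x+C\delta^\theta\quad\text{in }P_{1/4}\cap(\Omega\times\R).
\]
\end{lemma}

\begin{proof}
It suffices to estimate $u$ from above. Let $\bar p_i=p_i(0)$ and $A_i(X)=|X|^{\bar p_i-2}X$. Since $A_i'$ may be unbounded, we build the barrier by perturbing the flux rather than the gradient. For $0<h\le1$ define $\phi_i\ge0$ by
\[
\phi_i(0)=0,\qquad A_i(\nu^i+\phi_i'(x_i))=A_i(\nu^i)+h\sgn(x_i)\left(|x_i|-\tfrac12\right)_+,
\]
where $\nu^i$ are the components of $\nu$. On bounded sets $A_i$ and $A_i^{-1}$ are H\"older continuous with an exponent $\alpha=\alpha(p^\pm)$. Therefore $|\phi_i'|\le Ch^\alpha$ in $(-1,1)$, and $\phi_i\ge ch^{1/\alpha}$ for $|x_i|\ge\frac34$. Choose $h=C\epsilon^\alpha$ so that the last bound equals $\epsilon$. With $R=\sqrt N+1$ and $\tau=C_1h$, put
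\[
\xi=\nu\cdot x+N\delta+\sum_i\phi_i(x_i)+4\epsilon\left(-t-\tfrac14\right)_+,\qquad F(\xi)=\xi+\frac\tau2\,\xi(2R-\xi),\qquad\psi=\kappa F(\xi).
\]
If $\epsilon_*$ is small, depending on $C_1$, then $|\xi|\le R$, $1\le F'(\xi)\le2$ and $|\nabla\xi|_\infty\ge1/(2\sqrt N)$ in $P_1$. Since $A_i(D_i\psi)=(\kappa F')^{\bar p_i-1}A_i(D_i\xi)$ and $F''=-\tau$,
\[
\psi_t-\sum_iD_i\big(b_iA_i(D_i\psi)\big)\ge-C\epsilon-Ch+c\tau\sum_i|D_i\xi|^{\bar p_i}\ge0
\]
for a suitable $C_1$. The left-hand side is a bounded function.

For $x\in\Omega\cap K_1$ we have $\psi\ge\kappa\xi\ge0$ by \eqref{eq:dom}. Hence $(u-\psi)_+\le|u|$, and $(u-\psi)_+=0$ if $|x|_\infty\ge\frac34$ or $t\le-\frac12$. By Lemma \ref{le:test} we may test the difference of the two equations with $(u-\psi)_+$ for $t<\frac12$. Note that
\[
|\cA_i(z,\nabla\psi)-b_iA_i(D_i\psi)|\le C(\delta+|a_i-b_i|).
\]
Using the monotonicity of $\cA$, \eqref{eq:energy} and H\"older's inequality, we obtain
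\[
\int_{P_{1/2}\cap(\Omega\times\R)}(u-\psi)_+^2dz\le C\delta^{\theta_1}
\]
for some $\theta_1>0$.

Let $z_0\in P_{1/4}$, $x_0\in\Omega$, $r\le\frac14$, and $k=\psi(z_0)+Cr$ with $C$ large. Then $|\{u>k\}\cap P_r(z_0)|\le C\delta^{\theta_1}r^{-2}$. Lemma \ref{le:DG} applies if $r=C\delta^{\theta_1/(\gamma_2+2)}$, and it gives $u\le\psi+C\delta^\theta$ in $P_{1/4}\cap(\Omega\times\R)$. In this set $\psi\le(\kappa+C\tau)(\nu\cdot x+N\delta)$.
\end{proof}

\begin{prop}\label{pr:density}
There is $L\ge1$, independent of $\delta$, such that every $(1,\delta)$-normalized solution of a $\delta$-frozen equation satisfies
\[
|\{|\nabla u|_\infty>L\}\cap P_{1/8}|\le C\delta^\theta .
\]
\end{prop}

\begin{proof}
In view of Lemma \ref{le:comp}, we may assume that $K_1$ meets $\partial\Omega$ and that $\delta$ is small. Then $|u|\le1$. We first show that
\begin{equation}\label{eq:growth}
|u|\le C\left(d+\delta^{\theta_1}\right)\quad\text{in }P_{1/2}
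\end{equation}
for some $\theta_1>0$. Only small values of $d$ need attention. Let $y\in\partial\Omega\cap K_{3/4}$ and $|t|\le\frac14$. Take $\rho=2/\epsilon_*$, and a constant $\lambda$ so large that $P^\lambda_\rho(y,t)\subset P_1$. By \eqref{eq:scale}, the solution rescaled from this cylinder is $(1,C\delta)$-normalized, and its equation is $C\delta$-frozen. In the new domain $|\tilde u|\le\epsilon_*/2\le\nu\cdot x+\epsilon_*$. Lemma \ref{le:barrier} gives $|\tilde u|\le C|x|+C\delta^{\theta_1}$ in $P_{1/4}$, and \eqref{eq:growth} follows.

Let $\delta^{\theta_1}\le\epsilon<1$. For $z\in P_{1/8}$ with $d(x)\ge\epsilon$ put $r=\min\{d(x),1\}/(4\sqrt N)$. Then $P_r(z)\subset\Omega\times\R$, and $\osc_{P_r(z)}u\le Kr$ with a fixed $K$ by \eqref{eq:growth}. After rescaling from $P^1_r(z)=P_r(z)$, Lemma \ref{le:comp} applies with $\delta'=C\delta\epsilon^{-N-2}$ in place of $\delta$. All such points $z$ can be covered by $C\epsilon^{-N-2}$ of the cylinders $P_{r/8}(z)$. Together with \eqref{eq:layer}, this bounds the measure in question by $C\epsilon+C\epsilon^{-N-2}(\delta')^{\theta}$, with $L=L(K)+1$. It remains to take for $\epsilon$ a small power of $\delta$.
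\end{proof}

\section{Higher integrability of the gradients. Proof of Theorem \ref{th:CZ}}\label{sec:CZ}
In this section the constants may also depend on $\omega_a$, on the domains, and on the exponents of integrability. They do not depend on $u$, $f$, $G$, $M$ or $\lambda$.

\subsection{Bounded solutions and large exponents}
\begin{prop}\label{pr:large}
Let $u$ be a solution in $\cO$ with $\osc_\cO u\le M$, $M\ge1$. In the notation \eqref{eq:weight}, if $q>s$ and $\beta\gamma\ge2(q+1)$, then
\[
\int_\cO H_u^q\zeta\,dz\le C\int_\cO g^q\zeta\,dz+CM^{m_1q},
\]
provided $g\in L^q(\cO)$.
\end{prop}

\begin{proof}
Put $\mathfrak m(\lambda)=\int_{\{H_u>\lambda\}}\zeta\,dz$ and $A=2NL^{p^+}$, with $L$ from Proposition \ref{pr:density}. By \eqref{eq:a} we may increase $\lambda_*$ in Lemma \ref{le:cover} so that the equations rescaled from $P_j^*$ are $\delta$-frozen. By Proposition \ref{pr:density} and \eqref{eq:compare},
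\[
|\{H_u>A\lambda\}\cap P^\lambda_{8\rho_j}(z_j)|\le C\delta^\theta|P_j^*| .
\]
Outside $\cO^\lambda$ we have $\zeta\le\lambda^{-q-1}$. Therefore, for $\lambda\ge\lambda_0$,
\[
\mathfrak m(A\lambda)\le C\delta^\theta\mathfrak m(c\lambda)+C_\delta\int_{\{g>c\delta\lambda\}}(g/\lambda)^s\zeta\,dz+C\lambda^{-q-1}.
\]
Multiply by $\lambda^{q-1}$ and integrate over $(\lambda_0,k)$. Since $q>s$, the finite quantity $I_k=\int_0^{Ak}\lambda^{q-1}\mathfrak m(\lambda)\,d\lambda$ satisfies
\[
I_k\le C\delta^\theta(A/c)^qI_k+C_\delta\int_\cO g^q\zeta\,dz+C\lambda_0^q .
\]
The constants $A$ and $c$ do not depend on $\delta$. We fix a small $\delta$ and let $k\to\infty$.
\end{proof}

\subsection{The general case}
Let $\cG=1+|u|^m+|f|^{m'}+H_G^*\in L^q(\cO)$. Fix $m_1\in(m_0,m)$ and a number $\bar q>s$ such that
\begin{equation}\label{eq:qbar}
\bar q\ge2(q+1),\qquad\bar q\,(p^--1)\ge p^-,\qquad\bar q\,(1-m_1/m)\ge q+1 .
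\end{equation}
Take an open set $\cO_1$ with $\cO'\Subset\cO_1\Subset\cO$. Define $\beta$, $\zeta$ and $\cO_1^\lambda$ by \eqref{eq:weight} for $\cO_1$, with $\beta(\gamma-1)=2(\bar q+2)$.

Let $\epsilon\in(0,\frac16)$ be a constant to be chosen, and let $\lambda\ge\lambda_1(\epsilon)$ be large. Put
\[
M=(\epsilon\lambda)^{1/m}\ge1,\qquad E=\{\cG>\epsilon\lambda\},\qquad I=\int_E\cG\,dz,\qquad G^\flat=G\,\ind_{\cO\setminus E},\qquad f^\flat=f\,\ind_{\cO\setminus E}.
\]
Then $\{|u|>M\}\subset E$ and $M|f^\flat|\le\epsilon\lambda$. Since $m>p^+\ge2$, inequality \eqref{eq:Cacc} for $\pm u$ gives
\begin{equation}\label{eq:tail}
\int_{\cO_1}H_u\,dz\le C\int_\cO\cG\,dz,\qquad\int_{\cO_1\cap\{|u|>M\}}H_u\,dz\le CI .
\end{equation}

\smallskip
\noindent\textbf{Step 1. Truncation of the solution.} Let $S$ be a smooth function with $S(r)=r$ for $|r|\le M$, $|S|\le2M$, $0\le S'\le1$ and $|S''|\le C/M$. By Lemma \ref{le:test}, the function $U=S(u)$ satisfies in $\cO_\Omega$
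\[
U_t=\dv\big(\cA(z,\nabla U)-G^\flat+R\big)+f^\flat+h,
\]
where
\[
R=S'(u)\big(\cA(z,\nabla u)-G\big)-\cA(z,\nabla U)+G^\flat,\qquad h=S'(u)f-f^\flat-S''(u)\big(\cA(z,\nabla u)-G\big)\cdot\nabla u .
\]
Both $R$ and $h$ vanish outside $E$, and $H_R^*+M|h|\le C\cG\ind_E+CH_u\ind_{\{|u|>M\}}$. By \eqref{eq:tail},
\begin{equation}\label{eq:Rh}
\int_{\cO_1}\left(H^*_R+M|h|\right)dz\le CI .
\end{equation}

\smallskip
\noindent\textbf{Step 2. A problem with absorption.} Let $\chi:\R\to[0,1]$ be continuous, with $\chi=1$ on $[-3M,3M]$ and $\chi=0$ outside $[-4M,4M]$. Put $b(y)=\sgn(y)\min\{|y|,6\}^{p^--1}$, and extend $U$ by zero outside $\cO$. By Lemma \ref{le:exist}, in a cylinder with base $\Omega$ that contains $\cO_\Omega$ there is a solution of
\[
v_t=\dv\big(\cA(z,\nabla v)-\chi(v)G^\flat\big)+f^\flat-\frac\lambda M\,b\left(\frac{v-U}M\right)
\]
with zero initial and boundary values. We continue it by zero to earlier times. Where $|v|>4M$, the term with $G^\flat$ vanishes and the absorption dominates $f^\flat$. Testing with $(\pm v-4M)_+$, and then with $v$, we find
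\[
|v|\le4M,\qquad\int H_v\,dz\le C\lambda .
\]
Put $w=v-U$ and $y=w/M$, so that $|y|\le6$. Let $\cD_i=(\cA_i(z,\nabla v)-\cA_i(z,\nabla U))D_iw$ and
\[
X=\lambda\int|y|^{p^-}\zeta\,dz,\qquad Y=\int_{\{H_v>\lambda\}}H_v\zeta\,dz,\qquad Z=\sum_i\int\cD_i\zeta\,dz,
\]
\[
J=I+\lambda^{-q}\int_{\{\cG\le\lambda\}}\cG^{q+1}dz+\lambda^{-q}\int_\cO\cG\,dz .
\]
We apply Proposition \ref{pr:large} to $v$ in $\cO_1$, with the exponent $\bar q$ and with $8M$ in place of $M$. Since $m'<2$, the corresponding function $g$ satisfies
\[
g\le C\lambda\left(|y|^{p^--1}+(\cG/\lambda)^{1/2}\ind_{\{\cG\le\lambda\}}\right).
\]
By \eqref{eq:qbar},
\begin{equation}\label{eq:Y}
Y\le\lambda^{1-\bar q}\int H_v^{\bar q}\zeta\,dz\le C(X+J),
\end{equation}
with $C$ independent of $\epsilon$.

\smallskip
\noindent\textbf{Step 3. Comparison.} Put $R'=R+(\chi(v)-1)G^\flat$. Testing the equation for $w$ with $w\zeta$, we get
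\begin{equation}\label{eq:XZ}
X+Z=\int\Big(\tfrac12w^2\zeta_t-w\big(\cA(z,\nabla v)-\cA(z,\nabla U)\big)\cdot\nabla\zeta+R'\cdot\nabla(w\zeta)-hw\zeta\Big)dz .
\end{equation}
Outside $\cO_1^\lambda$ the derivatives of $\zeta$ are at most $\gamma\lambda^{-q-2}$. Hence the terms containing them contribute there at most $C\lambda^{-q}\int\cG\,dz$.

In $\cO_1^\lambda$ these derivatives are at most $\gamma\lambda^{\beta/2}\zeta$, while $M\le\lambda^{1/p^+-\beta}$. For $\lambda\ge\lambda_1(\epsilon)$ it follows that
\[
|w||D_i\zeta|\le\epsilon|y|\lambda^{1/p_i}\zeta,\qquad w^2|\zeta_t|\le\epsilon\lambda|y|^{p^-}\zeta\qquad\text{in }\cO_1^\lambda .
\]
Write $\Theta=\lambda+H_v$. By \eqref{eq:E2}, applied with $S=\Theta^{1/p_i}$, in $\cO_1^\lambda$
\[
|w||D_i\zeta|\,|\cA_i(z,\nabla v)-\cA_i(z,\nabla U)|\le\left(\tfrac14\cD_i+C\epsilon\,\Theta|y|^{p^-}\right)\zeta .
\]
By \eqref{eq:E1}, the remaining terms with $R'_i$ are bounded by
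\[
|R_i'|\left(|D_iw|+\lambda^{1/p_i}\right)\zeta\le\left(\tfrac14\cD_i+C|R_i'|^{p_i'}+C|R_i'|\Theta^{1/p_i}\right)\zeta .
\]
The field $(\chi(v)-1)G^\flat$ vanishes unless $|y|\ge1$, and $H^*_{G^\flat}\le\epsilon\lambda$. With Young's inequality for the part containing $R$, this gives
\[
|R_i'|^{p_i'}+|R_i'|\Theta^{1/p_i}\le C\epsilon^\theta\Theta|y|^{p^-}+\epsilon\,\Theta\ind_E+C_\epsilon H_R^* .
\]
We also have $\int\Theta|y|^{p^-}\zeta\,dz\le C(X+Y)$ and $\int_E\Theta\zeta\,dz\le Y+C_\epsilon I$. Inserting these bounds and \eqref{eq:Rh} into \eqref{eq:XZ}, we obtain
\[
X+\tfrac12Z\le C\epsilon^\theta(X+Y)+C_\epsilon J .
\]
In view of \eqref{eq:Y}, we can now fix $\epsilon$ so small that $X+Y+Z\le CJ$.

\smallskip
\noindent\textbf{Step 4. Conclusion.} Let $A=2^{p^+}N$. Suppose that at some point $H_u>A\lambda$, $H_v\le\lambda$ and $|u|\le M$. Then $|D_iU|\ge2\lambda^{1/p_i}\ge2|D_iv|$ for some $i$, and so $\cD_i\ge c\lambda$. Consequently,
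\[
\lambda\int_{\{H_u>A\lambda\}}\zeta\,dz\le C(Z+Y+I)\le CJ\qquad\text{for all }\lambda\ge\lambda_1 .
\]
Multiply by $\lambda^{q-2}$ and integrate over $(\lambda_1,\infty)$. By Fubini's theorem, $\int_{\lambda_1}^\infty\lambda^{q-2}J\,d\lambda\le C\int_\cO\cG^qdz$. Since $\zeta\ge c$ on $\cO'$ and $\cG\ge1$, estimate \eqref{eq:CZ} follows. \qed

\section{Lipschitz continuity and global regularity of solutions}\label{sec:Lip}
\subsection{Proof of Theorem \ref{th:Lip}}
Let $|u|\le M$, and let $z_0$ vary in a compact subset of $\cO$. We choose a large $\rho_0$, and after it a large $\lambda$. Put $\rho_j=8^{-j}\rho_0$ and let $u^{(j)}$ be the solution rescaled from $P^\lambda_{\rho_j}(z_0)$. The equation does not change if $G$ is replaced by $G-G(x_0,t)$. By \eqref{eq:scale},
\[
\|\tilde f\|_{L^\ell(P_2)}\le\rho_j^{1-(N+2)/\ell}\lambda^{-1+(N+1)/\ell}\|f\|_{L^\ell(\cO)} .
\]
Together with \eqref{eq:compare} and the H\"older continuity of the data, this shows the following. The equation for $u^{(j)}$ is $\delta_j$-frozen, and its data and domain satisfy the conditions of $\delta_j$-normalization, with
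\[
\delta_j=C(\rho_0)\lambda^{-c}8^{-cj}.
\]
For fixed $\rho_0$ and $\theta$, the sum $\sum_j\delta_j^\theta$ tends to zero as $\lambda\to\infty$.

\smallskip
\noindent\textbf{Interior points.} Assume first that $\cO=\cO_\Omega$. We prove by induction that
\begin{equation}\label{eq:ind}
\osc_{P_1}u^{(j)}\le1,\qquad|\{|\nabla u^{(j)}|_\infty>\kappa_j\}\cap P_1|\le\epsilon_j,
\end{equation}
where
\[
\kappa_0=\frac{\kappa_*}2,\qquad\epsilon_0=C\left(\frac M{\rho_0}+\delta_0\right),\qquad\kappa_{j+1}=\kappa_j+C(\epsilon_j+\delta_j)^\theta,\qquad\epsilon_{j+1}=C\delta_j^\theta .
\]
The constants $C,\theta$ in these formulas do not depend on $\rho_0$ or $\lambda$. We can therefore fix $\rho_0$ and $\lambda$ so that $\kappa_j,\epsilon_j,\delta_j\le\kappa_*$ for all $j$.

For $j=0$, \eqref{eq:ind} follows from $|u^{(0)}|\le M/\rho_0$ and from \eqref{eq:Cacc} in $P_2$. Let \eqref{eq:ind} hold for some $j$. By Lemma \ref{le:osc}, $\osc_{P_{1/8}}u^{(j)}\le\frac18$, which is the first inequality for $j+1$. Let $v$ be given by Lemma \ref{le:comp} for $u^{(j)}$, and denote the exponent in that lemma by $\theta_1$. Then
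\[
|\{|\nabla v|_\infty>\kappa_j+\delta_j^{\theta_1}\}\cap P_{1/4}|\le\epsilon_j+C\delta_j^{\theta_1}.
\]
Lemma \ref{le:flat}, applied to $\pm v$ in $P_{1/4}$, gives $|\nabla v|_\infty\le\kappa_j+C(\epsilon_j+\delta_j)^\theta$ in $P_{1/8}$. Using Lemma \ref{le:comp} again, we get the second inequality for $j+1$.

Thus the oscillation of $u$ on $P^\lambda_{\rho_j}(z_0)$ is at most $\rho_j$ for all $j$, with $\lambda$ and $\rho_0$ independent of $z_0$. This is \eqref{eq:Lip}.

\smallskip
\noindent\textbf{Boundary points.} Let $x_0\in\partial\Omega$. The rescaled domains have a common vector $\nu$ at the origin. Put
\[
\kappa_0=1,\qquad\epsilon_0=\frac M{\rho_0}+N\delta_0,\qquad\kappa_{j+1}=\kappa_j+C\epsilon_j^\theta,\qquad\epsilon_{j+1}=8C\delta_j^\theta,
\]
with $C\ge1$ and $\theta$ from Lemma \ref{le:barrier}. Fix $\rho_0$ and $\lambda$ so that $\epsilon_j\le\epsilon_*$ and $\kappa_j\le2$ for all $j$. By induction, Lemma \ref{le:barrier} gives $|u^{(j)}|\le\kappa_j\,\nu\cdot x+\epsilon_j$ in the part of $P_1$ that lies over the rescaled domain. Hence $|u|\le Cd$ on compact subsets of $\cO$.

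Now let $x_0\in\Omega$ be close to the boundary, and put $r=d(x_0)/(2\sqrt N)$. The function $r^{-1}u(x_0+rx,t_0+r^2t)$ is a uniformly bounded interior solution in $P_1$. The H\"older constants of the data and the $L^\ell$ norm of the source do not increase under this scaling. By the interior case, \eqref{eq:Lip} holds in $P_{r/2}(z_0)$ with a uniform constant. Combined with $|u|\le Cd$, this proves the theorem. \qed

\subsection{Proof of Theorem \ref{th:global}}
For $-1<t<0$ put $u=u_0$, $f=0$ and $G=\cA(z,\nabla u_0)$. For $T<t<T+1$ put $f=0$, $G=0$, and continue $u$ by Lemma \ref{le:exist}. Extended by zero for $x\notin\Omega$, the function $u$ becomes a solution in a neighborhood $\cO$ of $\overline Q_T$. The data keep their integrability and, in case (ii), their H\"older continuity in $x$. If $|u|\le k$ in $Q_T$, testing with $(\pm u-k)_+$ shows that the same bound holds for $t>T$. Case (a) now follows from Theorem \ref{th:CZ}, because $m'<2$.

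In cases (b) and (ii), $u_0$ is bounded and $|f|+H^*_G\in L^s$. Let $k\ge\sup|u_0|$ and $0<h\le1$, and use Lemma \ref{le:test} with $\Phi'(u)=\min\{(u-k)_+,h\}$:
\[
h^2\sup_t|\{u(\cdot,t)>k+h\}|+\int_{\{k<u<k+h\}}H_u\,dz\le C|\{u>k\}|^{1-1/s}.
\]
By \eqref{eq:emb}, $|\{u>k+h\}|\le Ch^{-1-2/N}|\{u>k\}|^{(1-1/s)(1+1/N)}$. Since $|\{u>k\}|\to0$ as $k\to\infty$, fast convergence shows that $u$ is bounded from above. The same applies to $-u$. Thus (b) follows from (a), and (ii) from Theorem \ref{th:Lip}.

In case (c) we work in a small neighborhood of a point $z_0\in\overline Q_T$. Truncating the exponents, we may assume that they stay close to $p_i(z_0)$ everywhere. Let $\underline p_i=\inf p_i$, and let $\underline p$ be the harmonic mean of these numbers. We can choose $m>m_0$ such that $\epsilon:=1+\frac2N-m/\underline p>0$. By Theorem \ref{th:CZ} it suffices to show that $u\in L^{mq}_{\rm loc}$.

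Suppose that $u\in L^r_{\rm loc}$ with $2\le r\le mq$. Then locally, for $M\ge1$,
\[
|\{|u|>M\}|\le CM^{-r},\qquad\int_{\{|u|>M\}}H_u\,dz\le CM^{m-r}.
\]
The second bound is trivial for $r\le m$. For $r>m$ it follows from \eqref{eq:Cacc}, since the function $\cG$ of Section \ref{sec:CZ} belongs to $L^{r/m}_{\rm loc}$ and exceeds $M^m$ on $\{|u|>M\}$. Let $w=\eta\min\{1,(|u|-M)_+/M\}$ with a cut-off function $\eta$. H\"older's inequality gives $\int|D_iw|\,dz\le CM^{-r-1+m/\underline p_i}$. Since $u\in L^\infty(L^2)$, the time sections of $\{|u|>2M\}$ have measure at most $CM^{-2}$. By \eqref{eq:emb}, locally $|\{|u|>2M\}|\le CM^{-r-\epsilon}$, so $u\in L_{\rm loc}^{r+\epsilon/2}$. Starting from $r=2$, we reach $mq$ in finitely many steps. \qed

\section{The problem in a nonconvex smooth domain. Proof of Theorem \ref{th:example}}\label{sec:example}
Put $\varrho=(\sum_{i\ge2}|x_i|^{r'})^{1/r'}$. For a function $\psi(x_1,\varrho)$ and $i\ge2$ we have $|D_i\psi|^{r-2}D_i\psi=|\psi_\varrho|^{r-2}\psi_\varrho\,x_i/\varrho$. Hence
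\begin{equation}\label{eq:radial}
\sum_{i\ge2}D_i\left(|D_i\psi|^{r-2}D_i\psi\right)=|\psi_\varrho|^{r-2}\left((r-1)\psi_{\varrho\varrho}+\frac{N-2}\varrho\psi_\varrho\right).
\end{equation}
Choose $\alpha>0$ with $\alpha<1-N/q$ and $\alpha(r-1)<r-2p$. For a small $\varrho_0$ take a smooth function $g(\varrho)\le\varrho^\alpha$ on $(0,\infty)$, equal to $\varrho^\alpha$ for $\varrho\le\varrho_0$ and negative for $\varrho\ge2\varrho_0$. Define
\[
\psi=g(\varrho)-\left(\frac{(-x_1)_+}{\varrho^2}\right)^{p'}-(x_1)_+^{p'} .
\]
On the set $\{\psi>0\}$ we have $\varrho<2\varrho_0$ and $-\varrho^{2+\alpha/p'}<x_1<\varrho^{\alpha/p'}$. This set is therefore contained in $\Omega$ if $\varrho_0$ is small. On it, $|D_1\psi|\le C\varrho^{-2}$ and $|\psi_\varrho|\le C\varrho^{-1}$. Since $2p<r<N-1$, the function $\psi_+$ has finite energy.

The flux $|D_1\psi|^{p-2}D_1\psi$ is continuous and piecewise linear in $x_1$, and on $\{\psi>0\}$
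\[
D_1\left(|D_1\psi|^{p-2}D_1\psi\right)\ge-C\varrho^{-2p}.
\]
For $\varrho\le\varrho_0$ we have $\psi_\varrho\ge\alpha\varrho^{\alpha-1}$ and $\varrho\psi_{\varrho\varrho}\ge-(2p'+1)\psi_\varrho$. By the assumption on $N$, the expression \eqref{eq:radial} is then at least
\[
\psi_\varrho^{r-1}/\varrho\ge\alpha^{r-1}\varrho^{\alpha(r-1)-r}.
\]
By the choice of $\alpha$, this exceeds $C\varrho^{-2p}$ for small $\varrho$. Away from $\varrho=0$ all the terms are bounded. Consequently, $-\dv\cA(\nabla\psi)\le f$ on $\{\psi>0\}$ for some constant $f>0$.

Let $u$ minimize $\int\big(\sum_i|D_iu|^{p_i}/p_i-fu\big)dx$ among the functions in $W^{1,1}(\R^N)$ that vanish outside $\Omega$. It is a nonnegative stationary solution of \eqref{eq:main}. It is bounded, by comparison with $C(3^{p'}-|x_1|^{p'})$. Test the equation for $u$ and the inequality for $\psi$ with $(\psi-u)_+\eta_\epsilon$, where $\eta_\epsilon=\min\{1,(\varrho/\epsilon-1)_+\}$. Since $D_1\eta_\epsilon=0$ and $\|\nabla\eta_\epsilon\|_{L^r(\Omega)}\to0$, we may let $\epsilon\to0$. Strict monotonicity then gives $u\ge\psi$.

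Suppose that $\nabla u\in L^q(\Omega)$. By Morrey's theorem, $u\in C^{1-N/q}(\R^N)$, and $u(0)=0$ because $0\in\partial\Omega$. On the other hand, $u\ge\varrho^\alpha$ on the hyperplane $x_1=0$ near the origin. Since $\alpha<1-N/q$, this is a contradiction. \qed

\end{document}
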